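# Hilbert Systems for ATL\* and Other Rank-1 Path Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The full alternating-time temporal logic ATL\* has long been known to be decidable, but has lacked a complete axiomatisation. We give one. It consists of finitely many axiom schemata, modus ponens, two necessitation rules, and a single rule that introduces one fresh propositional variable. We also show that some such side condition is unavoidable: neither ATL\* nor CTL\* can be axiomatised by finitely many purely schematic axioms and rules. The completeness proof sees concurrent games only through a strictly one-step complete set of rules. It therefore applies uniformly to a class of path logics over monotone rank-1 modalities, which also contains CTL\* and logics of majorities and probabilities.

## 1 Introduction

For temporal logics that allow arbitrary linear-time formulas under a path quantifier, axioms have been harder to find than decision procedures. The logic CTL\* [Emerson and Halpern 1986] was shown decidable by Emerson and Sistla [1984], but was first axiomatised by Reynolds [2001]. His system has a limit closure axiom and an *auxiliary atoms rule*, which introduces any number of fresh variables that record the state of a deterministic automaton. Such a rule is not needed once past operators are added to the language [Reynolds 2005].

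The strategic extension ATL\* of CTL\* [Alur et al. 2002] is a standard specification language for multi-agent systems. Its satisfiability problem is 2EXPTIME-complete [Schewe 2008] and has a tableau procedure [David 2015]. Complete Hilbert systems are known for the next-step fragment [Pauly 2002], for ATL [Goranko and van Drimmelen 2006], and for an extension of ATL by goal assignments [Enqvist and Goranko 2022]. None of these languages allows temporal operators to be nested freely under a strategy quantifier. To our knowledge, it has remained open how to axiomatise ATL\*, and also whether CTL\* can be finitely axiomatised without fresh variables.

We answer both questions. For every finite set of agents, we give a finite Hilbert system that is sound and complete for ATL\*. Its only unorthodox rule introduces a single fresh variable, which stores one bit about the past. We then prove that no finite system of schematic axioms and rules without side conditions derives exactly the valid formulas of ATL\*, or of CTL\*. In particular, the auxiliary atoms rule cannot be dropped from Reynolds' system.

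Our starting point is the notion of *strict one-step completeness*, which Schröder and Pattinson [2007] introduced to prove PSPACE bounds for rank-1 modal logics. A rule set has this property if every unsatisfiable collection of requirements on the successors of a state is refuted by a single rule. One can then build a model by supplying a successor for each applicable rule, or *demand*, without inspecting the transition structure. Schröder and Pattinson do this by induction on modal depth. One-step methods have since been applied to fixed point logics [Cîrstea et al. 2011; Schröder and Venema 2018; Enqvist et al. 2019]. Completeness of a μ-calculus would not settle our problem, however, since its proofs need not stay within ATL\*.

We replace the induction on depth by an infinite game in which one player poses demands and the other answers them. Fresh variables serve to turn the objective of the first player into a Rabin condition. If he wins, he therefore wins by posing one fixed demand for each type of state, and we convert such a strategy into a contradiction. The conversion adapts Kozen's [1983] method of strengthening an eventuality by its context. Our limit closure axiom and our fresh variable rule are modelled on those of Reynolds.

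Section 2 defines the logics, and Section 3 presents the proof system and proves it sound. Section 4 prepares a normal form for linear-time formulas. Section 5 contains the model construction and the completeness theorem, and Section 6 the negative result.

## 2 Coalgebraic Path Logics

Fix a set $\Lambda$ of *modalities* and an infinite set of propositional variables. *Formulas* are given by

$$\phi,\psi ::= \bot \mid p \mid \neg\phi \mid \phi\wedge\psi \mid \mathsf X\phi \mid \phi\,\mathsf U\,\psi \mid \langle L\rangle\phi \qquad (L\in\Lambda).$$

The other Boolean connectives and $\mathsf F,\mathsf G$ are defined as usual, and $\phi\,\mathsf W\,\psi$ abbreviates $\mathsf G\phi\vee\phi\,\mathsf U\,\psi$. A *state formula* is a Boolean combination of variables and formulas $\langle L\rangle\phi$. Formulas without any $\langle L\rangle$ make up linear temporal logic (LTL).

Each $L\in\Lambda$ has a formal *dual* $L^d$, and $\langle L^d\rangle\phi$ abbreviates $\neg\langle L\rangle\neg\phi$. We put $(L^d)^d=L$. The letter $M$ ranges over the modalities and their duals.

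**Definition 2.1.** Let $T$ be an endofunctor on sets. A *predicate lifting* for $L$ specifies, for each set $Y$, a relation $\tau\Vdash L(Z)$ between elements $\tau\in TY$ and subsets $Z\subseteq Y$. It must be *natural*: for $f\colon Y\to Y'$ and $Z\subseteq Y'$,

$$Tf(\tau)\Vdash L(Z)\iff\tau\Vdash L(f^{-1}[Z]).$$

We put $\tau\Vdash L^d(Z)$ iff $\tau\nVdash L(Y\setminus Z)$.

**Assumption 2.2.** We fix $T$, a predicate lifting for each $L\in\Lambda$, and a natural transformation $\operatorname{supp}$ from $T$ to the non-empty powerset functor. We require that for all $M$ and $\tau\in TY$:

1. $\tau\Vdash M(Y)$ and $\tau\nVdash M(\emptyset)$;
2. if $\tau\Vdash M(Z)$ and $Z\cap\operatorname{supp}\tau\subseteq Z'$, then $\tau\Vdash M(Z')$.

These conditions hold for $L^d$ whenever they hold for $L$. Moreover, $\Lambda$ contains a modality $\Box$ such that $\tau\Vdash\Box(Z)$ iff $\operatorname{supp}\tau\subseteq Z$. We write $\mathsf A$ for $\langle\Box\rangle$ and $\mathsf E$ for $\langle\Box^d\rangle$.

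**Definition 2.3.** A *model* consists of a set $Y$ of states, a map $\xi\colon Y\to TY$, and a valuation of the variables by subsets of $Y$. A *path* is an infinite sequence $x_0x_1\dots$ with $x_{i+1}\in\operatorname{supp}\xi(x_i)$ for all $i$. A *history* is a non-empty finite prefix of a path.

An *$M$-tree at $x$* is a non-empty set $\mathcal T$ of histories starting at $x$, closed under non-empty prefixes, such that

$$\xi(x')\Vdash M(\{x''\mid hx''\in\mathcal T\})$$

for every $h\in\mathcal T$ with last state $x'$. It is a tree *for* $\phi$ if all its infinite branches satisfy $\phi$.

Formulas are evaluated on paths. A variable is evaluated at the first state, and $\mathsf X$ and the non-strict $\mathsf U$ have their usual meaning. A path satisfies $\langle L\rangle\phi$ if there is an $L$-tree for $\phi$ at its first state. A formula is *valid* if it holds on all paths of all models.

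State formulas depend only on the first state of a path, so we also evaluate them at states. The operator $\mathsf A$ quantifies over all paths from the current state.

**Example 2.4.**

1. *CTL\*.* Take the non-empty powerset functor, with $\operatorname{supp}$ the identity and $\Lambda=\{\Box\}$.

2. *ATL\*.* Let $N$ be a finite non-empty set of agents, and let $\Lambda$ consist of the *coalitions* $C\subseteq N$. An element of $TY$ consists of a non-empty set of actions for each agent and an outcome map from action profiles to $Y$. Its support is the image of the outcome map. We put $\tau\Vdash C(Z)$ if $C$ has a joint action all of whose completions have their outcome in $Z$. Then $\Box$ is the empty coalition, and models are concurrent game structures. It does no harm that $TY$ is a proper class.

   The outcomes of a perfect recall strategy of $C$ are the branches of a $C$-tree. Conversely, choosing a witnessing joint action at each node of a $C$-tree gives a strategy whose outcomes are among its branches. Hence $\langle C\rangle$ is the usual quantifier $\langle\!\langle C\rangle\!\rangle$.

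3. *Majorities and probabilities.* Further instances are non-empty finite multisets with the modalities "all" and "at least half", and finitely supported distributions with the modalities "with probability at least $q$" for rational $0<q\le1$. The threshold applies to each step of a tree separately. It does not refer to a measure on paths.

**Lemma 2.5.** *For every $M$, a state $x$ satisfies $\langle M\rangle\phi$ iff there is an $M$-tree for $\phi$ at $x$.*

*Proof.* Only the case $M=L^d$ needs an argument. If $\tau\Vdash L(Z)$ and $\tau\Vdash L^d(Z')$, then $Z\cap Z'\ne\emptyset$ by monotonicity. So an $L$-tree and an $L^d$-tree at $x$ share a branch, which proves 'if'.

Now suppose that there is no $L$-tree for $\neg\phi$ at $x$. Consider the following game, starting at $x$. At a state $x'$, player I chooses $Z\subseteq\operatorname{supp}\xi(x')$ with $\xi(x')\Vdash L(Z)$, and player II chooses the next state in $Z$. Player I wins if the resulting path satisfies $\neg\phi$. A winning strategy for I would yield an $L$-tree for $\neg\phi$. The winning condition is Borel, so II has a winning strategy [Martin 1975].

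Build a tree of histories, attaching to each a partial play that produces it and follows this strategy. The children of a history are given by the set $Z'$ of all states with which II would answer some next move. To each child, attach one such continuation. As $Z'$ meets every legal move, $\xi(x')\Vdash L^d(Z')$ holds at the current state $x'$. We obtain an $L^d$-tree for $\phi$. ∎

## 3 Proof Systems for Path Logics

We use the one-step rules of Schröder and Pattinson [2007] in a form suited to monotone modalities, as do Cîrstea et al. [2011]. An empty intersection of subsets of $Y$ is understood to be $Y$.

**Definition 3.1.** A *one-step rule* consists of a finite family $(M_j)_{j\in J}$ and a set $\mathcal S$ of subsets of $J$. It is read as

$$\frac{\bigwedge_{S\in\mathcal S}\neg\bigwedge_{j\in S}a_j}{\neg\bigwedge_{j\in J}M_ja_j}.$$

The rule is *sound* if, whenever $\tau\Vdash M_j(Z_j)$ for all $j\in J$, some $S\in\mathcal S$ has $\bigcap_{j\in S}Z_j\ne\emptyset$.

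Let $\mathcal R$ be a set of sound rules. We always assume that it contains the trivial rule with $J=\emptyset$ and $\mathcal S=\{\emptyset\}$. A *demand* of a finite family $(M_k)_{k\in K}$ is a set $\{f[S]\mid S\in\mathcal S\}$ obtained from a rule in $\mathcal R$ and a map $f\colon J\to K$ that preserves modalities. Thus $\{\emptyset\}$ is always a demand.

The set $\mathcal R$ is *strictly one-step complete* if the following holds for every such family, every finite $Y\neq\emptyset$, and all $Z_k\subseteq Y$. If each demand has a member $S$ with $\bigcap_{k\in S}Z_k\ne\emptyset$, then some $\tau\in TY$ satisfies $\tau\Vdash M_k(Z_k)$ for all $k\in K$.

As in the Boolean setting [Schröder 2007], such rule sets always exist.

**Lemma 3.2.** *The set of all sound rules is strictly one-step complete.*

*Proof.* Let $(M_k,Z_k)_{k\in K}$ satisfy the condition on demands, and put $\mathcal S=\{S\subseteq K\mid\bigcap_{k\in S}Z_k=\emptyset\}$. Then $\mathcal S$ is not a demand, so the rule given by $(M_k)_{k\in K}$ and $\mathcal S$ is unsound. Let $\tau'\in TY'$ and $Z'_k\subseteq Y'$ witness this. For $x\in Y'$, the set $\{k\mid x\in Z'_k\}$ is not in $\mathcal S$. Hence there is $f\colon Y'\to Y$ with $Z'_k\subseteq f^{-1}[Z_k]$ for all $k$. By monotonicity and naturality, $Tf(\tau')$ is as required. ∎

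**Definition 3.3.** The system $\mathbf H(\mathcal R)$ has the following axiom schemata, in which $\phi,\psi$ are arbitrary formulas and $\sigma,\sigma_j,\rho,\zeta$ are state formulas.

- (LTL) A finite set of schemata that axiomatises LTL under modus ponens and $\phi/\mathsf G\phi$ [Gabbay et al. 1980]
- (State) $\sigma\to\mathsf A\sigma$
- (T) $\mathsf A\phi\to\phi$
- (Mon) $\mathsf A(\phi\to\psi)\to(\langle M\rangle\phi\to\langle M\rangle\psi)$
- (Top) $\langle M\rangle\top$
- (Next) $\langle M\rangle\mathsf X\phi\to\langle M\rangle\mathsf X\langle M\rangle\phi$
- (LC) $\zeta\wedge\mathsf{AG}\big(\zeta\to\langle M\rangle(\phi\vee\mathsf X(\rho\,\mathsf U\,\zeta))\big)\to\langle M\rangle\big((\rho\,\mathsf U\,\zeta)\,\mathsf W\,\phi\big)$
- (Step) $\bigwedge_{j\in J}\langle M_j\rangle\mathsf X\sigma_j\to\mathsf{EX}\bigvee_{S\in\mathcal S}\bigwedge_{j\in S}\sigma_j$, for each rule in $\mathcal R$.

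Its rules are modus ponens, $\phi/\mathsf G\phi$, $\phi/\mathsf A\phi$, and

$$\text{(Latch)}\qquad\frac{\neg p\wedge\mathsf{AG}\big(\mathsf Xp\leftrightarrow(\sigma\vee(\rho\wedge p))\big)\to\phi}{\phi}\qquad(p\text{ not in }\rho,\sigma,\phi).$$

We write $\vdash\phi$ if $\phi$ is derivable.

By (Mon) and necessitation, every $\langle M\rangle$ is provably monotone, and $\vdash\langle M^d\rangle\phi\leftrightarrow\neg\langle M\rangle\neg\phi$. With (Top), this gives $\vdash\neg\langle M\rangle\bot$, and hence $\vdash\langle M\rangle\phi\to\mathsf E\phi$.

**Proposition 3.4.** *Every derivable formula is valid.*

*Proof.* We use Lemma 2.5 throughout. The first three rules, (LTL), (State), (T) and (Mon) are immediate. For (Top), take the tree of all histories. For (Next), pass to the immediate subtrees of a tree. For (Step), apply soundness of the one-step rule to the sets of children of the roots of the given trees.

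For (LC), choose an $M$-tree for $\phi\vee\mathsf X(\rho\,\mathsf U\,\zeta)$ at each reachable state that satisfies $\zeta$. Start by following the tree at the current state. Whenever the history since the last start is $x_0\dots x_j$ with $j\ge1$, $x_j\models\zeta$ and $x_1,\dots,x_{j-1}\models\rho$, start again with the tree at $x_j$. This defines an $M$-tree. On each branch, $\rho\,\mathsf U\,\zeta$ holds at every position that precedes some start. If there is a last start, then the suffix from there violates $\mathsf X(\rho\,\mathsf U\,\zeta)$ and so satisfies $\phi$. Thus each branch satisfies $(\rho\,\mathsf U\,\zeta)\,\mathsf W\,\phi$.

For (Latch), take a model on $Y$ and let $i_b\colon Y\to Y\times\{0,1\}$ send $x$ to $(x,b)$. Define a model on $Y\times\{0,1\}$ by $\xi'(x,b)=Ti_{b'}(\xi(x))$, where $b'=1$ iff $x\models\sigma$, or $x\models\rho$ and $b=1$. Let $p$ hold iff $b=1$, and inherit the other variables. By naturality, the projection induces bijections between the paths, and between the $M$-trees, at $(x,b)$ and at $x$. It therefore preserves the truth values of formulas without $p$. The antecedent of the premise holds at every $(x,0)$. So if the premise is valid, $\phi$ holds on every path of the original model. ∎

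For ATL\*, the schemata (Step) reduce to two of Pauly's axioms.

**Definition 3.5.** The system $\mathbf H_{\mathrm{ATL}^*}$ is obtained from Definition 3.3 by replacing (Step) with

- (Sup) $\langle C\rangle\mathsf X\sigma\wedge\langle D\rangle\mathsf X\rho\to\langle C\cup D\rangle\mathsf X(\sigma\wedge\rho)$, for $C\cap D=\emptyset$,
- (Max) $\mathsf{EX}\sigma\to\langle N\rangle\mathsf X\sigma$.

Call a finite family of coalitions and duals *compatible* if, after all copies of $N^d$ are removed, its coalitions are pairwise disjoint, at most one dual $D^d$ remains, and in that case all its coalitions are contained in $D$. Let $\mathcal R_N$ consist of the rules with a compatible family and $\mathcal S=\{J\}$.

These are the rules of Schröder and Pattinson for coalition logic. We include the short argument for their completeness, which is the voting construction familiar from Pauly [2002] and Goranko and van Drimmelen [2006].

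**Lemma 3.6.** *The set $\mathcal R_N$ is sound and strictly one-step complete, with finite action sets sufficing. Its schemata (Step) are derivable in $\mathbf H_{\mathrm{ATL}^*}$.*

*Proof.* *Soundness.* Combine the witnessing actions of the disjoint coalitions. If $D^d(Z)$ is required with $D\neq N$, extend them to a joint action of $D$ and complete it so that the outcome lies in $Z$. Otherwise complete them arbitrarily. A requirement $N^d(Z')$ says that all outcomes lie in $Z'$. So the outcome lies in all the given sets.

*Completeness.* The condition on demands gives $Z_S:=\bigcap_{k\in S}Z_k\ne\emptyset$ for every $S\subseteq K$ that indexes a compatible family. Identify $Y$ with a finite cyclic group. An action consists of a vote in $K\cup\{*\}$ and an element of $Y$. Given a profile, let $S$ contain all $k$ such that $M_k=N^d$, or $M_k$ is a coalition whose members all vote for $k$. Then $S$ is compatible. The outcome is the sum of the chosen elements if this sum lies in $Z_S$, and a fixed element of $Z_S$ otherwise.

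The requirements for coalitions and for $N^d$ are clearly met. Let $M_k=D^d$ with $D\ne N$, and fix a joint action of $D$. If the other agents vote $*$, then $S\cup\{k\}$ is compatible, and one of them can steer the sum into $Z_{S\cup\{k\}}$. So $D$ cannot avoid $Z_k$.

*Derivability.* By (Max), $\langle N^d\rangle\mathsf X\sigma$ implies $\langle\emptyset\rangle\mathsf X\sigma$. By (Sup) and (Top), these conjuncts and those for coalitions combine into a single formula $\langle C\rangle\mathsf X\sigma'$, where $\sigma'$ is the conjunction of their arguments. If no other conjunct remains, we infer $\mathsf{EX}\sigma'$. Otherwise the remaining conjunct is $\langle D^d\rangle\mathsf X\sigma_0$ with $C\subseteq D$. Then (Sup) and (Top) give $\langle D\rangle\mathsf X\sigma'$, and (Mon) gives $\mathsf{EX}(\sigma'\wedge\sigma_0)$. ∎

## 4 Tracks

A formula $\langle M\rangle\psi$ can create a new obligation at every position of a path. We now distribute these obligations over finitely many *tracks*, so that each obligation changes its track only finitely often. This section concerns only infinite words whose letters are valuations of a finite set $P$.

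**Definition 4.1.** A *latch list* over $P$ is a sequence $(p_i,\rho_i,\sigma_i)_{i\le r}$, where the $p_i$ are distinct new variables and $\rho_i,\sigma_i$ are propositional formulas over $P\cup\{p_1,\dots,p_{i-1}\}$. A word over the enlarged set of variables is *correct* if it satisfies

$$\bigwedge_{i\le r}\Big(\neg p_i\wedge\mathsf G\big(\mathsf Xp_i\leftrightarrow(\sigma_i\vee(\rho_i\wedge p_i))\big)\Big).$$

A *Streett formula* is a finite conjunction of formulas $\mathsf{GF}b\to\mathsf{GF}g$ with $b,g$ propositional.

Every word over $P$ has a unique correct expansion. In it, $p_i$ says that $\sigma_i$ held at an earlier position and that $\rho_i$ held at all positions strictly in between. This is the strict *since* operator. A *past formula* is built from variables by Boolean connectives and strict since. Hence, given finitely many past formulas, there is a latch list that makes each of them equivalent to a propositional formula on correct words.

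We use three classical facts. "First-order" refers to the order of positions and the predicates in $P$. See Diekert and Gastin [2008] for a survey covering the first two.

- **(F1)** Every first-order property of infinite words is definable in LTL, and conversely. Every first-order property of the prefix that ends at the current position is definable by a past formula [Kamp 1968; Gabbay et al. 1980].
- **(F2)** For each LTL formula $\psi$ there is $\ell$ such that $uv^\ell w\models\psi$ iff $uv^{\ell+1}w\models\psi$, for all finite $u,v$ and infinite $w$. If a finite deterministic automaton satisfies $\delta(q,v^\ell)=\delta(q,v^{\ell+1})$ for all $q$ and $v$, then each set $\{u\mid\delta(q,u)=q'\}$ is first-order definable [McNaughton and Papert 1971].
- **(F3)** Every first-order property of infinite words is defined by a finite conjunction of formulas $\mathsf{GF}b\to\mathsf{GF}g$ with $b,g$ past formulas [Lichtenstein et al. 1985; Manna and Pnueli 1990].

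The next proof orders the runs of an automaton by age. This is the tape construction of Bojańczyk and Parys [2011], also used by Gutiérrez-Basulto et al. [2022].

**Lemma 4.2.** *For every LTL formula $\psi$ over $P$ there are a latch list, LTL formulas $\psi_1,\dots,\psi_m$, Streett formulas $\mathit{acc}_1,\dots,\mathit{acc}_m$ and, for each valuation $t$ of the enlarged set of variables, indices $\mathit{start}(t)$ and $t\cdot k\le k$ $(1\le k\le m)$, such that the following hold at every position of every correct word:*

$$\text{(a)}\ \ t\to(\psi\leftrightarrow\psi_{\mathit{start}(t)}),\qquad\text{(b)}\ \ t\to(\psi_k\leftrightarrow\mathsf X\psi_{t\cdot k}),\qquad\text{(c)}\ \ \mathsf{FG}\psi_k\leftrightarrow\mathit{acc}_k.$$

*Here $t$ is read as a conjunction of literals.*

*Proof.* Let $Q$ be the set of residuals $\{w\mid uw\models\psi\}$, for finite words $u$ over $P$. By the expansion law for $\mathsf U$, each residual is defined by a Boolean combination of subformulas of $\psi$. So $Q$ is finite, say of size $m$, and we identify its elements with defining formulas. Taking residuals makes $Q$ a deterministic automaton, and by (F2) its transition function $\delta$ is first-order definable. Fix a linear order on $Q$.

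Given a word $w$, a position $n$ and $q\in Q$, let the *birth* of $q$ at $n$ be the lexicographically least pair $(s,q_0)$ such that $s\le n$ and $\delta(q_0,w_s\dots w_{n-1})=q$. It exists, since $(n,q)$ qualifies, and distinct states have distinct births. List $Q$ as $q^n_1,\dots,q^n_m$ by increasing birth at $n$.

Let $\delta(q^n_k,w_n)=q^{n+1}_{k'}$. We claim that $k'\le k$. The birth of $q^{n+1}_{k'}$ at $n+1$ is at most the birth of $q^n_k$ at $n$. Hence the same is true of the birth $(s,q_0)$ of $q^{n+1}_j$ for each $j\le k'$. Then $s\le n$, and $\delta(q_0,w_s\dots w_{n-1})$ is among $q^n_1,\dots,q^n_k$. Thus $q^{n+1}_1,\dots,q^{n+1}_{k'}$ are all images of these $k$ states under $w_n$, which proves the claim.

The list at $n$ and the map $k\mapsto k'$ are first-order definable from $w_0\dots w_n$. By (F1), a suitable latch list makes them functions of the valuation $t$ at $n$. Put $t\cdot k=k'$, and let $\mathit{start}(t)$ be the place of $\psi$ in the list. For valuations that occur in no correct word, put $t\cdot k=k$ and $\mathit{start}(t)=1$. Let the propositional formula $\lambda_{k,q}$ express $q^n_k=q$, and put

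$$\psi_k=\bigvee_{q\in Q}(\lambda_{k,q}\wedge q).$$

Then (a) and (b) hold.

Finally, the truth of $\mathsf{FG}\psi_k$ on the correct expansion of $w$ is a first-order property of $w$. By (F3), after extending the latch list it is expressed by a Streett formula $\mathit{acc}_k$. Both sides of (c) are unchanged when we pass to a suffix of the expanded word, so (c) holds at every position. ∎

## 5 The Model Construction

Throughout this section, $\mathcal R$ is strictly one-step complete and $\chi$ is a state formula with $\nvdash\neg\chi$. We construct a finite model of $\chi$.

Let $P$ consist of those subformulas of $\chi$ that are variables or have the form $\langle L\rangle\psi$. We regard all subformulas of $\chi$ as LTL formulas over $P$. Each $\langle L\rangle\psi\in P$ gives rise to two *objectives*, $(L,\psi)$ and $(L^d,\neg\psi)$.

Apply Lemma 4.2 to the formula of each objective, using disjoint sets of fresh variables, and concatenate the latch lists into one list $(p_i,\rho_i,\sigma_i)_{i\le r}$. Let $K$ be the disjoint union of the index sets. Its elements are the *tracks*. A track $k$ comes with $\psi_k$, $\mathit{acc}_k$ and the modality $M_k$ of its objective, and $M_{t\cdot k}=M_k$. Define the state formula

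$$\Gamma=\chi\wedge\bigwedge_{i\le r}\Big(\neg p_i\wedge\mathsf{AG}\big(\mathsf Xp_i\leftrightarrow(\sigma_i\vee(\rho_i\wedge p_i))\big)\Big).$$

Then $\nvdash\neg\Gamma$, since otherwise (Latch), applied to $p_r,\dots,p_1$ in turn, would give $\vdash\neg\chi$. This is the only use of (Latch).

Write $\vdash_\Gamma\phi$ for $\vdash\Gamma\to\mathsf G\phi$. For the rest of this section, $\phi$ is *consistent* if $\nvdash_\Gamma\neg\phi$. In particular, $\Gamma$ is consistent.

**Lemma 5.1.**

1. *The relation $\vdash_\Gamma$ holds of all derivable formulas, of the equivalences for $\mathsf Xp_i$ in $\Gamma$, and of the formulas (a)–(c) of Lemma 4.2. It is closed under modus ponens, $\phi/\mathsf G\phi$ and $\phi/\mathsf A\phi$.*
2. *If $\sigma$ is a state formula and $\vdash_\Gamma\sigma\wedge\phi\to\psi$, then $\vdash_\Gamma\sigma\wedge\langle M\rangle\phi\to\langle M\rangle\psi$.*
3. *If $\sigma$ is a state formula and $\sigma\wedge\langle M\rangle\phi$ is consistent, then so is $\sigma\wedge\phi$.*

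*Proof.* (1) Everything except closure under $\phi/\mathsf A\phi$ follows from (T) and the completeness of (LTL). By (Next) and (T), $\vdash\mathsf{AX}\psi\to\mathsf{XA}\psi$. Hence $\vdash\mathsf{AG}\phi\to\mathsf A\phi\wedge\mathsf{XAG}\phi$, and LTL induction gives $\vdash\mathsf{AG}\phi\to\mathsf{GA}\phi$. If $\vdash\Gamma\to\mathsf G\phi$, then $\vdash\Gamma\to\mathsf{AG}\phi$ by (State) and monotonicity, so $\vdash\Gamma\to\mathsf{GA}\phi$.

(2) By (1), (State) and (Mon), we have $\vdash_\Gamma\sigma\to\mathsf A(\phi\to\psi)$. Apply (Mon) again.

(3) Take $\psi=\bot$ in (2). ∎

By (1), we may use any LTL reasoning under $\vdash_\Gamma$, treating formulas already established as true at all positions. For example, if $\mathsf X\phi$ is consistent, then so is $\phi$.

**Definition 5.2.** A *type* is a consistent conjunction that contains, for each formula in

$$P\cup\{p_1,\dots,p_r\}\cup\{\langle M_k\rangle\psi_k\mid k\in K\},$$

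either that formula or its negation. A type $t$ determines a valuation, so $t\cdot k$ is defined. A track $k$ is *active* in $t$ if $t$ contains $\langle M_k\rangle\psi_k$. The *demands of $t$* are those of the family of the $M_k$ with $k$ active in $t$.

An *edge* is a triple $(t,S,t')$ such that $t,t'$ are types, $t\wedge\mathsf Xt'$ is consistent, $S$ is a set of tracks active in $t$, and $t\cdot k$ is active in $t'$ for all $k\in S$. The edge *keeps* $k$ if $k\in S$ and $t\cdot k=k$.

Distinct types contradict each other, and $\vdash_\Gamma$ proves the disjunction of all types. Fix a type $t_0$ such that $\Gamma\wedge t_0$ is consistent. Then $t_0$ propositionally entails $\chi$ and all $\neg p_i$.

**Definition 5.3.** The *demand game* starts at $t_0$. At a type $t$, *Refuter* chooses a demand $\mathcal D$ of $t$. *Builder* answers with an edge $(t,S,t')$ such that $S\in\mathcal D$, and the play continues at $t'$. Builder loses if she cannot answer. She wins an infinite play if its sequence of types satisfies $\mathit{acc}_k$ for every track $k$ that is kept by all but finitely many of its edges.

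The arena is finite, and Builder's objective is a Streett condition on edges. Indeed, for each $k$ and each conjunct $\mathsf{GF}b\to\mathsf{GF}g$ of $\mathit{acc}_k$, it requires that if $b$ holds infinitely often, then infinitely often $g$ holds or $k$ is not kept. In such a game, either the Streett player has a finite-memory winning strategy, or the opposing Rabin player has a positional one [Klarlund 1994; Zielonka 1998]. We treat the two cases in turn.

**Proposition 5.4.** *If Builder wins the demand game, then $\chi$ has a finite model.*

*Proof.* A finite-memory winning strategy can be presented as a finite graph on a set $Y$, in which every node is reachable from a root $x_0$. Each node $x$ carries a type $t(x)$ and a set $S(x)$ of tracks, with $t(x_0)=t_0$. Let $Y_x$ be the set of successors of $x$. The triples $(t(x),S(x'),t(x'))$ with $x'\in Y_x$ are Builder's answers to the demands of $t(x)$, and every infinite walk from $x_0$ is a play that she wins. As $\{\emptyset\}$ is a demand, $Y_x\ne\emptyset$.

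For $k$ active in $t(x)$, put $Z_{x,k}=\{x'\in Y_x\mid k\in S(x')\}$. Every demand of $t(x)$ has a member $S(x')$ with $x'\in Y_x$, and $x'\in\bigcap_{k\in S(x')}Z_{x,k}$. Strict one-step completeness therefore yields an element of $TY_x$ that satisfies all $M_k(Z_{x,k})$. Let $\xi(x)$ be its image in $TY$. By naturality,

$$\operatorname{supp}\xi(x)\subseteq Y_x\quad\text{and}\quad\xi(x)\Vdash M_k(Z_{x,k})\ \text{ for all $k$ active in }t(x).\tag{1}$$

Interpret the variables according to the types. The sequence of types along any infinite walk from $x_0$ is a correct word. Indeed, $t_0$ contains all $\neg p_i$, and consistency of $t\wedge\mathsf Xt'$ forces the correct values of the $p_i$ in $t'$.

We show by induction on $\gamma\in P$ that $x\models\gamma$ iff $t(x)$ contains $\gamma$. This is clear for variables. For $\gamma=\langle L\rangle\psi'$, let $(M,\psi)$ be the objective $(L,\psi')$ if $t(x)$ contains $\gamma$, and $(L^d,\neg\psi')$ otherwise. In both cases $\vdash t(x)\to\langle M\rangle\psi$. By Lemma 2.5, it suffices to find an $M$-tree for $\psi$ at $x$.

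By (a) and Lemma 5.1(2), the track $k_0=\mathit{start}(t(x))$ of this objective is active in $t(x)$. Along a history $y_0\dots y_n$ with $y_0=x$, put $k_{i+1}=t(y_i)\cdot k_i$. Let $\mathcal T$ consist of those histories for which $k_i\in S(y_{i+1})$ for all $i<n$. On such a history, $k_n$ is active in $t(y_n)$ by the definition of edges. So $\mathcal T$ is an $M$-tree by (1) and Assumption 2.2.

Take a branch of $\mathcal T$ and prefix it with a walk from $x_0$ to $x$. The sequence $(k_i)$ is non-increasing, so it is eventually equal to some $k$, and almost all edges keep $k$. Since Builder wins, the word of types satisfies $\mathit{acc}_k$. The word is correct, so by (c) it satisfies $\mathsf{FG}\psi_k$. Applying (b) backwards along the branch, and then (a), we see that $\psi$ holds in this word at the position where the branch begins. By the induction hypothesis, the branch itself satisfies $\psi$.

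This completes the induction, and it follows that $x_0\models\chi$. ∎

It remains to show that Refuter cannot win. We shall add further requirements to the tracks. For a family $\theta=(\theta_k)_{k\in K}$ of formulas and an edge $e=(t,S,t')$, put

$$e[\theta]=t\wedge\mathsf X\Big(t'\wedge\bigwedge_{k\in S}\langle M_k\rangle(\psi_{t\cdot k}\wedge\theta_k)\Big).$$

**Lemma 5.5.** *Let $\mathcal D$ be a demand of a type $t$. Let $\omega$ be a consistent state formula such that $\vdash_\Gamma\omega\to t$ and*

$$\vdash_\Gamma\omega\to\langle M_k\rangle\mathsf X(\psi_{t\cdot k}\wedge\theta_k)\quad\text{for all $k$ active in $t$}.$$

*Then there is an edge $e=(t,S,t')$ with $S\in\mathcal D$ such that $\omega\wedge e[\theta]$ is consistent.*

*Proof.* Put $\eta_k=\langle M_k\rangle(\psi_{t\cdot k}\wedge\theta_k)$. By (Next), $\omega$ implies $\langle M_k\rangle\mathsf X\eta_k$ for all active $k$. By (Step), it implies $\mathsf{EX}\bigvee_{S\in\mathcal D}\bigwedge_{k\in S}\eta_k$. By Lemma 5.1(3), and since the types are exhaustive, there are $S\in\mathcal D$ and a type $t'$ such that $\omega\wedge\mathsf X(t'\wedge\bigwedge_{k\in S}\eta_k)$ is consistent. Then $t\wedge\mathsf Xt'$ is consistent. For $k\in S$, so is $t'\wedge\langle M_k\rangle\psi_{t\cdot k}$, which means that $t\cdot k$ is active in $t'$. Thus $(t,S,t')$ is an edge as required. ∎

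**Proposition 5.6.** *Refuter does not win the demand game.*

*Proof.* Suppose that he has a positional winning strategy, which chooses the demand $\mathcal D_t$ at $t$. Let $H$ be the graph of all edges $(t,S,t')$ with $S\in\mathcal D_t$, restricted to the types reachable from $t_0$. The winning condition ignores finite prefixes, so every infinite walk in $H$ violates Builder's objective.

A *trap* is a pair $(\rho,\theta)$ of a consistent state formula $\rho$ and a family $\theta=(\theta_k)_{k\in K}$ such that $\vdash_\Gamma$ proves:

- (T0) $\rho\to\bigvee\{t\mid t\text{ a vertex of }H\}$;
- (T1) $\rho\wedge\theta_k\to\mathsf X\theta_k$, for all $k$;
- (T2) $\rho\wedge\langle M_k\rangle\psi_k\to\langle M_k\rangle(\psi_k\wedge\theta_k)$, for all $k$;
- (T3) $\rho\wedge e[\theta]\to\mathsf X\rho$, for all edges $e$ of $H$.

An edge $e$ of $H$ is *live* for the trap if $\rho\wedge e[\theta]$ is consistent. A trap exists: take the disjunction of the vertices of $H$ and all $\theta_k=\top$. Choose a trap $(\rho,\theta)$ with as few live edges as possible. We construct one with fewer.

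*Step 1: the live edges form a strongly connected graph.* Let $V$ be the set of types $t$ such that $\rho\wedge t$ is consistent. Then $V\neq\emptyset$ and $\vdash_\Gamma\rho\to\bigvee V$. By (T0), $V$ consists of vertices of $H$. Each live edge has its source in $V$, and by (T3) also its target. By (T2), (T1), (b) and Lemma 5.1(2),

$$\vdash_\Gamma\rho\wedge t\to\langle M_k\rangle\mathsf X(\psi_{t\cdot k}\wedge\theta_k)\quad\text{for all $k$ active in $t$}.\tag{2}$$

So by Lemma 5.5, each $t\in V$ is the source of a live edge.

Let $B\subseteq V$ be a strongly connected component of the graph of live edges that no live edge leaves. Then $(\rho\wedge\bigvee B,\theta)$ is a trap. For (T3), note that the antecedent is inconsistent unless $e$ is live with source in $B$, in which case its target is in $B$. The live edges of this trap are the old live edges with source in $B$. Minimality gives $B=V$.

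*Step 2: one track fails throughout the trap.* By Step 1, there is an infinite walk along live edges that uses each of them infinitely often. It violates Builder's objective. Hence there are a track $k$ kept by all live edges, a conjunct $\mathsf{GF}b\to\mathsf{GF}g$ of $\mathit{acc}_k$, and a type $t^*\in V$, such that $t^*$ satisfies $b$ and no type in $V$ satisfies $g$. Fix these, and put

$$M=M_k,\qquad\phi=\psi_k\wedge\theta_k,\qquad\zeta=\rho\wedge t^*.$$

For each $t\in V$, the track $k$ is active in $t$ and $t\cdot k=k$. By (T2), (b) and (T1), therefore,

$$\vdash_\Gamma\zeta\to\langle M\rangle\phi\qquad\text{and}\qquad\vdash_\Gamma\rho\wedge\phi\to\mathsf X\phi.\tag{3}$$

We also have

$$\vdash_\Gamma\big((\rho\,\mathsf U\,\zeta)\,\mathsf W\,\neg\phi\big)\to\neg\phi.\tag{4}$$

To see this, reason in LTL and assume both the antecedent and $\phi$. The formula $\rho\,\mathsf U\,\zeta$ implies $\rho$, so by (3) and induction, $\phi$ and $\rho\,\mathsf U\,\zeta$ hold forever. Then $\mathsf G\psi_k$ holds, and hence $\mathit{acc}_k$ by (c). But $\mathsf{GF}\zeta$ gives $\mathsf{GF}b$, while $\mathsf G\rho$ gives $\mathsf G\neg g$. This contradiction proves (4).

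*Step 3: a return to $\zeta$ can be avoided.* We claim that

$$\omega=\zeta\wedge\langle M\rangle\big(\phi\wedge\neg\mathsf X(\rho\,\mathsf U\,\zeta)\big)$$

is consistent. Otherwise $\vdash_\Gamma\zeta\to\langle M^d\rangle(\neg\phi\vee\mathsf X(\rho\,\mathsf U\,\zeta))$. Necessitation and (LC) for $M^d$ then give

$$\vdash_\Gamma\zeta\to\langle M^d\rangle\big((\rho\,\mathsf U\,\zeta)\,\mathsf W\,\neg\phi\big).$$

By (4), we get $\vdash_\Gamma\zeta\to\neg\langle M\rangle\phi$. Together with (3), this contradicts the consistency of $\zeta$.

*Step 4: a smaller trap.* Put $\theta'_k=\theta_k\wedge\neg(\rho\,\mathsf U\,\zeta)$ and $\theta'_j=\theta_j$ for $j\ne k$, and let

$$\rho'=\rho\wedge\langle M\rangle(\psi_k\wedge\theta'_k).$$

For every edge $e$ of $H$, the formula $e[\theta']$ implies $e[\theta]$, and

$$\vdash_\Gamma\rho\wedge e[\theta']\to\mathsf X\rho'.\tag{5}$$

Indeed, if $e$ is not live for $(\rho,\theta)$, the antecedent is inconsistent. If it is live, it keeps $k$, so $e[\theta']$ implies $\mathsf X\langle M\rangle(\psi_k\wedge\theta'_k)$, and (T3) supplies $\mathsf X\rho$.

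Lemma 5.5 applies to $\omega$, $t^*$, $\mathcal D_{t^*}$ and $\theta'$. Its hypothesis holds for $k$ by (3) and Lemma 5.1(2), and for the other active tracks by (2). So $\omega\wedge e[\theta']$ is consistent for some edge $e$ of $H$. By (5), $\rho'$ is consistent.

The pair $(\rho',\theta')$ inherits (T0), and also (T1) and (T2) for the tracks other than $k$. For $k$, (T1) follows since $\rho\wedge\neg(\rho\,\mathsf U\,\zeta)$ implies $\mathsf X\neg(\rho\,\mathsf U\,\zeta)$, and (T2) holds by the definition of $\rho'$. Finally, (T3) follows from (5). So $(\rho',\theta')$ is a trap, and its live edges are live for $(\rho,\theta)$.

Since $\zeta\wedge\theta'_k$ is inconsistent, Lemma 5.1(3) shows that $\rho'\wedge t^*$ is inconsistent. Thus no edge with source $t^*$ is live for the new trap, whereas at least one was live before. This contradicts minimality. ∎

**Theorem 5.7 (Completeness).** *If $\mathcal R$ is strictly one-step complete, then $\mathbf H(\mathcal R)$ derives exactly the valid formulas. Every formula that is not derivable fails in a finite model.*

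*Proof.* Soundness is Proposition 3.4. If $\nvdash\phi$, then $\nvdash\mathsf A\phi$ by (T). By Propositions 5.4 and 5.6, the state formula $\chi=\neg\mathsf A\phi$ has a finite model, and some path of this model falsifies $\phi$. ∎

By Lemma 3.2, the theorem provides a complete system for every logic that satisfies Assumption 2.2. In the two main examples, the system is finite.

**Corollary 5.8.** *For every finite non-empty set of agents, $\mathbf H_{\mathrm{ATL}^*}$ is sound and complete for ATL\*, both over all concurrent game structures and over the finite ones. The system of Definition 3.3 without (Step) is sound and complete for CTL\*.*

*Proof.* The axioms (Sup) and (Max) are valid, so the first claim follows from Lemma 3.6 and Theorem 5.7.

For CTL\*, take the rules with $\mathcal S=\{J\}$ and at most one occurrence of $\Box^d$. They are sound. They are strictly one-step complete, as one sees by taking for $\tau$ the intersection of the $Z_k$ with $M_k=\Box$. Their schemata (Step) follow from (Mon), (T) and necessitation. ∎

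## 6 Fresh Variables Are Necessary

**Definition 6.1.** A *schema* is built like a formula, but from *path metavariables* and *state metavariables* in place of propositional variables. An *instantiation* $\iota$ replaces these by arbitrary formulas and by state formulas, respectively. A *schematic rule* has finitely many schemata as premises, possibly none, and a schema as its conclusion. It may be applied under every instantiation.

All axioms and rules in Corollary 5.8 except (Latch) are schematic.

**Theorem 6.2.** *For no finite non-empty set of agents does a finite set of schematic rules derive exactly the valid formulas of ATL\*. The same holds for CTL\*.*

The idea is that small schemata cannot notice the absence of paths with one particular long period. We treat both logics together. Let $1$ be an agent. For CTL\*, regard Kripke models as games with the single agent $1$, and read $\langle\{1\}\rangle$ as $\mathsf E$.

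Suppose that $\mathbf S$ is a finite set of schematic rules that derives exactly the valid formulas. Then every instance of a rule of $\mathbf S$ with valid premises has a valid conclusion. Let $c$ bound the number of subschemata occurring in a rule of $\mathbf S$, and put

$$s=2^{c+1},\qquad m=s+1,\qquad n=m+s!\,.$$

We consider only formulas in one variable $a$. Each path then spells a word in $\{0,1\}^\omega$. Let $v_0,\dots,v_n$ be the $n+1$ distinct suffixes of $(10^n)^\omega$, in order. By (F1), there is an LTL formula $\mathit{tail}$ saying that the word has $v_0$ as a suffix. Put

$$\mathit{free}=\mathsf{AG}\big(\langle\{1\}\rangle\mathsf Xa\wedge\langle\{1\}\rangle\mathsf X\neg a\big),\qquad\mathit{bad}=\mathit{tail}\wedge\mathsf F\mathit{free}.$$

We call states *free* and paths *bad* accordingly. All other paths are *good*. Successors of free states are free, so a suffix of a path is bad iff the path is.

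At a free state, agent $1$ can enforce any word that begins with the current letter. Consequently:

> (∗) On paths that start at a free state, the truth of a formula depends only on the word spelled, and not on the model. For a state formula, it depends only on the first letter.

This follows by induction on formulas. At a free state, $\langle C\rangle\phi$ holds iff some word with the current first letter satisfies $\phi$ (if $1\in C$), or iff all such words do (if $1\notin C$).

Define a translation $\phi\mapsto\phi^\circ$ that fixes $a$, commutes with the Boolean and temporal connectives, and satisfies

$$(\langle C\rangle\phi)^\circ=\begin{cases}\langle C\rangle(\phi^\circ\wedge\neg\mathit{bad})&\text{if }1\in C,\\ \langle C\rangle(\phi^\circ\vee\mathit{bad})&\text{if }1\notin C.\end{cases}$$

Call $\phi$ *quasi-valid* if $\phi^\circ$ holds on all good paths of all models.

**Lemma 6.3.** *Every instance of a rule of $\mathbf S$ in the variable $a$ preserves quasi-validity.*

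*Proof.* Fix a rule, its set $\mathit{Sub}$ of subschemata, and an instantiation $\iota$ under which its premises are quasi-valid. The *profile* $\operatorname{pr}(\pi)$ of a good path $\pi$ consists of its first letter and the set of all $\phi\in\mathit{Sub}$ with $\pi\models\iota(\phi)^\circ$. There are at most $s$ profiles. We shall assign profiles to bad paths as well, and then realise the assignment by another instantiation.

*A cycle of profiles.* Paths that start at a free state and spell a suffix of $(10^m)^\omega$ are good, since $m\ne n$. By (∗), the $m+1$ suffixes have well-defined profiles $d_0,\dots,d_m$. As $m>s$, two of $d_1,\dots,d_m$ coincide, at some distance $\ell\le s$. Repeat the segment of length $\ell$ that begins at the first of them $s!/\ell$ further times. This gives a cyclic sequence $e_0,\dots,e_n$ whose letters spell $10^n$. It contains every $d_i$, and each of its cyclically consecutive pairs is such a pair in $d_0,\dots,d_m$. For each $i\le n$, choose a suffix $r_i$ of $(10^m)^\omega$ with profile $e_i$. The words $r_i$ and $v_i$ have the same first letter.

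*Profiles of bad paths.* Let $P$ be a finite set of state formulas that contains $a$ and $\mathit{free}$, and over which all $\iota(\phi)^\circ$ with $\phi\in\mathit{Sub}$ are LTL formulas. The *$P$-word* of a path records the truth values of these state formulas along it.

Given a bad path $\pi$, let $j$ be the least position at which the state is free and the remaining word is some $v_i$. Let $\pi^\sharp$ be a path that agrees with $\pi$ up to and including position $j$, and spells $r_i$ from position $j$ on. It is good. By (∗), its $P$-word, and hence its profile, does not depend on the choice. Put $\operatorname{pr}(\pi)=\operatorname{pr}(\pi^\sharp)$. For good $\pi$, put $\pi^\sharp=\pi$.

Let $\pi'$ be $\pi$ without its first state. The pair $(\operatorname{pr}(\pi),\operatorname{pr}(\pi'))$ always arises in the same way from a good path. For bad $\pi$ with $j\ge1$, take $\pi^\sharp$. For $j=0$, it is a consecutive pair of the cycle. Hence the profiles along any path obey the Boolean laws, the law for $\mathsf X$, and the expansion law for $\mathsf U$.

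Moreover, no $\phi\,\mathsf U\,\psi\in\mathit{Sub}$ remains in the profiles forever without $\psi$ appearing. This is clear for good paths. The profiles along a bad path eventually run around the cycle, so a failure would put $\phi\,\mathsf U\,\psi$ into all $d_i$ and $\psi$ into none, which is impossible.

*A new instantiation.* For $\alpha\in\mathit{Sub}$, the condition $\alpha\in\operatorname{pr}(\pi)$ is a first-order property of the $P$-word of $\pi$, uniformly in the model. Indeed, badness, the position $j$ and the index $i$ are first-order definable. For bad $\pi$, the $P$-word of $\pi^\sharp$ is the prefix $u$ of length $j$ of that of $\pi$, followed by a fixed infinite word depending only on $i$. Whether this concatenation satisfies a first-order sentence of quantifier rank $q$ depends only on $i$ and the rank-$q$ theory of $u$.

By (F1), we can therefore choose for each path metavariable $\alpha$ an LTL formula $\iota'(\alpha)$ over $P$ that expresses $\alpha\in\operatorname{pr}(\pi)$. For state metavariables, put $\iota'(\sigma)=\iota(\sigma)^\circ$. We claim that for all paths $\pi$ of all models and all $\phi\in\mathit{Sub}$,

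$$\pi\models\iota'(\phi)\iff\phi\in\operatorname{pr}(\pi).\tag{6}$$

We argue by induction on $\phi$. For metavariables, (6) holds by construction, as $\pi$ and $\pi^\sharp$ have the same first state. The Boolean and temporal cases follow from the laws just established. For $\langle C\rangle\phi$, we must show that $\langle C\rangle\iota'(\phi)$ is equivalent to $(\langle C\rangle\iota(\phi))^\circ$. The induction hypothesis says that $\pi\models\iota'(\phi)$ iff $\pi^\sharp\models\iota(\phi)^\circ$.

Suppose that $1\notin C$. A strategy of $C$ that enforces $\iota'(\phi)$ also enforces $\iota(\phi)^\circ\vee\mathit{bad}$. Conversely, take a strategy that enforces the latter, and an outcome $\pi$. If $\pi$ is bad, then agent $1$ can deviate at position $j$, so $\pi^\sharp$ can be chosen to be an outcome too. In either case $\pi^\sharp$ is a good outcome and satisfies $\iota(\phi)^\circ$. Thus $\pi\models\iota'(\phi)$.

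Suppose that $1\in C$. A strategy that enforces $\iota(\phi)^\circ\wedge\neg\mathit{bad}$ also enforces $\iota'(\phi)$. Conversely, take a strategy that enforces $\iota'(\phi)$ and modify it as follows. When a play first reaches a free state, choose an outcome $\pi$ of the old strategy that extends the current history. The path $\pi^\sharp$ also extends this history. From now on, let agent $1$ enforce the remaining word of $\pi^\sharp$. By (∗), all resulting outcomes have the same $P$-word as $\pi^\sharp$, so they are good and satisfy $\iota(\phi)^\circ$. Outcomes that never reach a free state are good outcomes of the old strategy, so they satisfy $\iota(\phi)^\circ$ too. This proves (6).

Every profile is the profile of a good path, and so contains the premises of the rule. By (6), the premises are valid under $\iota'$. Hence so is the conclusion. By (6) again, the conclusion belongs to the profile of every good path, which means that it is quasi-valid under $\iota$. ∎

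*Proof of Theorem 6.2.* The formula $\mathit{free}\to\mathsf E\,\mathit{tail}$ is valid, so it has a derivation in $\mathbf S$. After replacing all other variables by $\bot$, the derivation uses only $a$. By Lemma 6.3, the formula is quasi-valid.

Now take the model with states $0$ and $1$, in which $a$ holds exactly at state $1$ and agent $1$ alone chooses the next state. Both states are free, so $\mathit{bad}$ is equivalent to $\mathit{tail}$. Both satisfy $\mathit{free}^\circ$, since agent $1$ can move to either state and stay there. But $(\mathsf E\,\mathit{tail})^\circ=\neg\mathsf A(\neg\mathit{tail}\vee\mathit{bad})$ is false at both. As the model has good paths, this contradicts quasi-validity. ∎

**Corollary 6.4.** *The systems of Corollary 5.8 are incomplete without (Latch), and Reynolds' system for CTL\* is incomplete without the auxiliary atoms rule.*

*Proof.* The remaining axioms and rules are sound and schematic, once Reynolds' axiom $p\to\mathsf Ap$ for variables $p$ is strengthened to (State). ∎

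## 7 Conclusion

By running the demand-based model construction of Schröder and Pattinson [2007] as an infinite game, we have obtained

- a finite sound and complete Hilbert system for ATL\*;
- a complete system for CTL\* in which one rule with one fresh variable replaces the auxiliary atoms rule;
- a completeness theorem for all path logics satisfying Assumption 2.2, parametrised by a strictly one-step complete rule set.

We have also shown that neither ATL\* nor CTL\* has a finite axiomatisation by schematic rules alone.

Our proof passes through first-order logic on words and gives no useful bound on the length of derivations. It would be interesting to know whether derivations of doubly exponential length always exist, in line with the complexity of ATL\*. A further question is whether the method extends to fragments of strategy logic in which one strategy has to serve several goals.

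## References

Alur, R., Henzinger, T. A., and Kupferman, O. 2002. Alternating-time temporal logic. *J. ACM 49*, 672–713.

Bojańczyk, M. and Parys, P. 2011. XPath evaluation in linear time. *J. ACM 58*(4).

Cîrstea, C., Kupke, C., and Pattinson, D. 2011. EXPTIME tableaux for the coalgebraic μ-calculus. *Log. Methods Comput. Sci. 7*(3).

David, A. 2015. Deciding ATL\* satisfiability by tableaux. In *CADE-25*. Springer.

Diekert, V. and Gastin, P. 2008. First-order definable languages. In *Logic and Automata: History and Perspectives*. Amsterdam University Press, 261–306.

Emerson, E. A. and Halpern, J. Y. 1986. "Sometimes" and "not never" revisited: on branching versus linear time temporal logic. *J. ACM 33*, 151–178.

Emerson, E. A. and Sistla, A. P. 1984. Deciding full branching time logic. *Inform. Control 61*, 175–201.

Enqvist, S. and Goranko, V. 2022. The temporal logic of coalitional goal assignments in concurrent multiplayer games. *ACM Trans. Comput. Log. 23*(4).

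Enqvist, S., Seifan, F., and Venema, Y. 2019. Completeness for μ-calculi: a coalgebraic approach. *Ann. Pure Appl. Logic 170*, 578–641.

Gabbay, D., Pnueli, A., Shelah, S., and Stavi, J. 1980. On the temporal analysis of fairness. In *POPL 1980*. ACM, 163–173.

Goranko, V. and van Drimmelen, G. 2006. Complete axiomatization and decidability of alternating-time temporal logic. *Theor. Comput. Sci. 353*, 93–117.

Gutiérrez-Basulto, V., Gutowski, A., Ibáñez-García, Y., and Murlak, F. 2022. Finite entailment of UCRPQs over ALC ontologies. In *KR 2022*. arXiv:2204.14261.

Kamp, H. 1968. *Tense Logic and the Theory of Linear Order*. Ph.D. thesis, UCLA.

Klarlund, N. 1994. Progress measures, immediate determinacy, and a subset construction for tree automata. *Ann. Pure Appl. Logic 69*, 243–268.

Kozen, D. 1983. Results on the propositional μ-calculus. *Theor. Comput. Sci. 27*, 333–354.

Lichtenstein, O., Pnueli, A., and Zuck, L. 1985. The glory of the past. In *Logics of Programs*. Springer, 196–218.

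Manna, Z. and Pnueli, A. 1990. A hierarchy of temporal properties. In *PODC 1990*. ACM, 377–410.

Martin, D. A. 1975. Borel determinacy. *Ann. of Math. 102*, 363–371.

McNaughton, R. and Papert, S. 1971. *Counter-Free Automata*. MIT Press.

Pauly, M. 2002. A modal logic for coalitional power in games. *J. Logic Comput. 12*, 149–166.

Reynolds, M. 2001. An axiomatization of full computation tree logic. *J. Symb. Log. 66*, 1011–1057.

Reynolds, M. 2005. An axiomatization of PCTL\*. *Inf. Comput. 201*, 72–119.

Schewe, S. 2008. ATL\* satisfiability is 2EXPTIME-complete. In *ICALP 2008*. Springer, 373–385.

Schröder, L. 2007. A finite model construction for coalgebraic modal logic. *J. Log. Algebr. Program. 73*, 97–110.

Schröder, L. and Pattinson, D. 2007. PSPACE bounds for rank-1 modal logics. arXiv:0706.4044. Published in *ACM Trans. Comput. Log. 10*(2), 2009.

Schröder, L. and Venema, Y. 2018. Completeness of flat coalgebraic fixpoint logics. *ACM Trans. Comput. Log. 19*(1).

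Zielonka, W. 1998. Infinite games on finitely coloured graphs with applications to automata on infinite trees. *Theor. Comput. Sci. 200*, 135–183.
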